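# Piercing convex sets by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Kleitman proved that, for $p\ge q\ge d+1$, a family of compact convex sets in $\mathbb R^d$ with the $(p,q)$ property can be pierced by a number of points depending only on $p$, $q$ and $d$. We give a short proof that assumes only Helly's Theorem. Linear programming duality and weak $\varepsilon$-nets are both replaced by one lemma, whose proof amounts to piercing intervals on a line.

## 1. Introduction

A family of nonempty sets is said to have the $(p,q)$ *property* if every choice of $p$ of its members includes $q$ with a common point. A set *pierces* the family if it meets all the members. Write $M(p,q;d)$ for the least number of points, possibly infinite, that suffices to pierce any family of nonempty compact convex sets in $\mathbb R^d$ with this property.

Helly's Theorem [7] gives $M(d+1,d+1;d)=1$. Hadwiger and Debrunner [6] showed that $M(p,q;d)=p-q+1$ when $p\ge q\ge d+1$ and $p(d-1)<(q-1)d$, and asked whether $M(p,q;d)$ is finite for all $p\ge q\ge d+1$. Alon and Kleitman [2, 3] answered the question in 1992. Later work has improved their estimates [11] and determined further exact values [9, 12].

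The proof of Alon and Kleitman has three stages. First, the fractional Helly theorem of Katchalski and Liu [8] shows that, however the sets are weighted, some point lies in a fixed fraction of them. Next, linear programming duality turns this into a weighted set of points, of which each set contains a fixed fraction. Finally, the weak $\varepsilon$-net theorem [1] replaces these points by boundedly many. Their later elementary version [4], the textbook account [14, Chapter 10], and recent extensions such as [10] keep this plan.

This note gives a shorter route to their theorem.

**Theorem 1.1 (Alon and Kleitman).** *Let $d\ge1$ and $p\ge q\ge d+1$. There is an integer $c=c(p,d)$ such that every family, finite or infinite, of nonempty compact convex sets in $\mathbb R^d$ with the $(p,q)$ property can be pierced by at most $c$ points.*

We keep the first stage and dispense with the other two. The first stage says that a point lying in many of the sets can always be found somewhere in $\mathbb R^d$. We show that such a point can always be found on one of a few hyperplanes fixed in advance, then on one of a few flats of codimension two, and so on, until only finitely many candidates remain. These candidates pierce the family.

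No weights are ever put on points, so we need neither duality nor a reweighting procedure in its place. Nor do we need weak nets, or the selection lemma and Tverberg's Theorem from which they are usually derived. In fact the weak net theorem becomes a corollary, by the observation in [2, Section 1]. The only result used without proof is the following case of Helly's Theorem: *if $d+2$ convex sets in $\mathbb R^d$ have no common point, then some $d+1$ of them have no common point.* The price is a much larger value of $c$, which we estimate at the end.

Several ingredients are borrowed. Lemma 2.1 is a form of [2, Lemma 2.2], and we prove it by the standard lexicographic argument for the fractional Helly theorem [14, Section 8.1]. The greedy piercing of intervals is classical and usually attributed to Gallai. The step that appears to be new is Lemma 2.2. Its closest relatives are the constructions of weak nets that cut a point set by parallel lines or hyperplanes [1, 15], and it can be viewed as a counterpart of these with the weights on the sets. Applying it to one flat at a time resembles the induction of Gyárfás and Lehel [5] for unions of intervals. A descent through unions of flats also occurs in [13], for a different problem and with the help of duality and weak nets.

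## 2. The proof

The $(p,q)$ property implies the $(p,d+1)$ property, so we may take $q=d+1$. Until the end of Section 2.3, where infinite families are treated, $\mathcal F$ is a finite nonempty family of nonempty compact convex sets in $\mathbb R^d$ with the $(p,d+1)$ property. It may have fewer than $p$ members.

A *distribution* means a probability distribution on $\mathcal F$. For a distribution $\mu$ and a point $x$, put
$$\mu[x]=\mu\bigl(\{A\in\mathcal F: x\in A\}\bigr).$$
For a positive integer $k$, call a set $Z\subseteq\mathbb R^d$ *$k$-heavy* if for every distribution $\mu$ there is a point $z\in Z$ with $\mu[z]\ge 1/k$.

Whatever the value of $k$, a $k$-heavy set pierces $\mathcal F$, since $\mu$ may be concentrated on any one member. It is therefore enough to find a heavy set of bounded size. We do this in three steps.

### 2.1. The whole space is heavy

**Lemma 2.1.** *The set $\mathbb R^d$ is $(dp)^{d+1}$-heavy.*

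*Proof.* Given $\mu$, draw $r=dp$ members $A_1,\dots,A_r$ independently according to $\mu$. Either at least $p$ different members are drawn, or some member is drawn at least $d+1$ times. In both cases there is a set $J$ of $d+1$ indices with $\bigcap_{i\in J}A_i\neq\emptyset$.

For a nonempty set $I$ of indices, let $x_I$ be the lexicographically first point of the compact set $\bigcap_{i\in I}A_i$, whenever this set is nonempty. The set $L$ of all points that lexicographically precede $x_J$ is convex, and the $d+2$ sets $L$ and $A_i$ $(i\in J)$ have no common point. By Helly's Theorem, some $d+1$ of them have no common point, and $L$ must be among these. Hence there is a $j\in J$ such that $\bigcap_{i\in J\setminus\{j\}}A_i$ misses $L$. This gives $x_{J\setminus\{j\}}=x_J\in A_j$.

Thus one of the events "$x_I$ is defined and lies in $A_j$", where $|I|=d$ and $j\notin I$, always occurs. There are at most $r^{d+1}$ such events, so one of them has probability at least $r^{-(d+1)}$. As $A_j$ is independent of $(A_i)_{i\in I}$, this probability is at most $\max_x\mu[x]$. ∎

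### 2.2. Slicing a flat

The next lemma says that a flat (an affine subspace) contained in a heavy set can be exchanged for a few of its parallel slices.

**Lemma 2.2.** *Let $Z\subseteq\mathbb R^d$ be any set, let $E$ be a flat of positive dimension, and suppose that $Z\cup E$ is $k$-heavy. Then there are flats $H_1,\dots,H_{2k}\subset E$ of dimension $\dim E-1$ such that $Z\cup H_1\cup\dots\cup H_{2k}$ is $2k^2$-heavy.*

*Proof.* Fix a nonconstant affine function $h\colon E\to\mathbb R$. Call a distribution $\nu$ a *star* if $\nu[x]=1$ for some $x\in E$, while $\nu[z]<\frac1{2k}$ for all $z\in Z$. For a star $\nu$, put
$$D(\nu)=\Bigl\{y\in E:\ \nu[y]\ge \tfrac1{2k}\Bigr\}.$$
Every member of positive weight contains $x$, so if it contains $y$ then it contains the segment $xy$. Hence $D(\nu)$ is star-shaped about $x$. It is also a finite union of sets of the form $E\cap\bigcap_{A\in\mathcal G}A$ with $\emptyset\ne\mathcal G\subseteq\mathcal F$. Therefore $h(D(\nu))$ is a nonempty compact interval, and only finitely many intervals arise in this way.

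No $2k$ of these intervals are pairwise disjoint. Indeed, suppose that the stars $\nu_1,\dots,\nu_{2k}$ have pairwise disjoint intervals. Then each $y\in Z\cup E$ satisfies $\nu_i[y]<\frac1{2k}$ for all but at most one $i$. The average $\mu$ of these stars thus has
$$\mu[y]\le\frac1{2k}\Bigl(1+\frac{2k-1}{2k}\Bigr)<\frac1k\qquad\text{for all }y\in Z\cup E,$$
contrary to the hypothesis.

It follows that some numbers $t_1,\dots,t_{2k}$ pierce all the intervals. To find them, repeatedly select an interval with the smallest right endpoint, record that endpoint, and discard all intervals containing it. The selected intervals are pairwise disjoint, so fewer than $2k$ numbers are recorded, and the rest may be chosen arbitrarily. Let $H_i=h^{-1}(t_i)$. Then $D(\nu)$ meets some $H_i$ for every star $\nu$.

Now let $\mu$ be any distribution, and choose $x\in Z\cup E$ with $\mu[x]\ge1/k$. If $x\in Z$, then $x$ is the point we need. Otherwise $x\in E$, and we let $\nu$ be $\mu$ conditioned on the event that the chosen member contains $x$. There is a point $z\in Z\cup H_1\cup\dots\cup H_{2k}$ with $\nu[z]\ge\frac1{2k}$: if $Z$ has no such point, then $\nu$ is a star, so some $H_i$ has one. For this point,
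$$\mu[z]\ge\mu[x]\,\nu[z]\ge\frac1{2k^2}.\qquad ∎$$

### 2.3. From flats to points

*Proof of Theorem 1.1.* We maintain an integer $k$ and a list of flats, with repetitions allowed, whose union is $k$-heavy. By Lemma 2.1, we may start with $k=(dp)^{d+1}$ and the single flat $\mathbb R^d$.

As long as some entry has positive dimension, take an entry $E$ of largest dimension and apply Lemma 2.2, with $Z$ the union of the other entries. Replace $E$ by the $2k$ slices obtained, and then replace $k$ by $2k^2$. Each step removes an entry of the largest dimension and adds only entries of lower dimension. So the process ends after $d$ finite rounds, one for each of the dimensions $d,d-1,\dots,1$.

The value of $k$ and the number of entries of each dimension change by a rule that does not involve $\mathcal F$. The final list thus consists of $c$ points, where $c$ depends only on $p$ and $d$. These points form a heavy set, so they pierce $\mathcal F$.

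Finally, let $\mathcal F$ be infinite, and let $S=\mathbb R^d\cup\{\infty\}$ be the one-point compactification of $\mathbb R^d$. For each $A\in\mathcal F$, the $c$-tuples having an entry in the compact set $A$ form a closed subset of the compact space $S^c$. By the finite case, any finitely many of these closed sets intersect. Hence some $c$-tuple belongs to all of them, and its entries other than $\infty$ pierce $\mathcal F$. ∎

The resulting constant is easy to bound. The list never has more than $k$ entries, because $k-1+2k\le 2k^2$, and each step squares the number $2k$. Hence $c$ is at most the result of applying the map $u\mapsto u^{2^u}$ to $2(dp)^{d+1}$ a total of $d$ times. For fixed $d$, the arguments of [3, 11] give bounds polynomial in $p$, and they remain the better choice when the size of $M(p,q;d)$ matters.
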